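\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.6cm,vmargin=2.6cm]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Reputation-based Persuasion Platforms:\\ A Short Proof and an Explicit Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the main theorem of Arieli, Madmon and Tennenholtz on reputation-based persuasion platforms. The theorem says that some optimal platform policy is Pareto-efficient and, on the signals where lying is allowed, holds the sender to its no-information utility. We observe that incentive compatibility amounts to a single lower bound on the sender's utility, which does not depend on the users who are protected. An optimal policy can then be written down: the platform demands truthfulness with an explicit, type-independent probability, and otherwise uses the optimal one-shot segmentation of the prior. This also solves the platform's optimization problem, which was left open.
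\end{abstract}

\section{Introduction}

\paragraph{Persuasion platforms} A seller who knows the quality of its product would like to talk users into buying it. How much it can exaggerate depends on the user's type, and in online markets that type is often known only to the platform. \citet{amt}, henceforth AMT, ask what the platform should tell the seller (the sender) in order to maximize the users' average utility. For a single interaction, they show that this is the market segmentation problem of \citet{bbm}.

\paragraph{Reputation-based persuasion platforms} When the interaction is repeated, the platform can also mark some signals as truthful, and expel a sender that sells a bad product after one of them. The main result of AMT, their Theorem~3, is that some optimal policy is Pareto-efficient and treats the users on the remaining signals as in the one-shot solution. Its proof takes an optimal policy with the least weight on truthful signals and perturbs it to reach a contradiction. It uses eight lemmas and the results of \citet{bbm}, and it presupposes that such a policy exists. The theorem reduces the platform's task to a finite-dimensional program, whose solution AMT leave open.

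\paragraph{Our contribution} We prove the theorem by exhibiting the policy. A forbidden sale earns the sender one unit and costs it its future on the platform, no matter who the buyer is. So a demand for truthfulness is obeyed exactly when the sender's utility reaches a certain constant. The sum of the sender's and the users' utilities is bounded, and so the platform should push the sender as low as obedience allows while wasting nothing. A lottery between full truthfulness and the one-shot solution does this.

The argument needs two short lemmas, both proved here, and no outside result. It involves no limit, perturbation of an optimum or compactness argument. It also shows that an optimal policy exists, and gives the optimal utilities in closed form.

\paragraph{Paper structure} Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:oneshot} sets up the one-shot model. Section~\ref{sec:repeated} presents the repeated model, states and proves the theorem, and solves the numerical example of AMT exactly. Section~\ref{sec:discussion} concludes. The two lemmas are proved in the appendix.

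\section{Related Work}
\label{sec:related}

The model, which builds on the Bayesian persuasion framework of \citet{kg}, is due to AMT, and we know of no proof of their theorem other than their own.\footnote{We follow the numbering of the arXiv version of AMT.} We reuse their translation of lying probabilities into prices and their bound on the sum of utilities. Their Lemma~1 expresses incentive compatibility as one inequality per user type. Our starting point is that the first of these inequalities implies all the others.

Lemma~\ref{lem:segment} below, together with its proof by repeatedly removing equal-revenue markets, is due to \citet{bbm}; see also the account in \citet{msx}. We include the proof so that no part of the work is left to a citation. Both \citet{bbm} and AMT mix this segmentation with full revelation to move along the Pareto frontier. We mix it with a truthful signal, which moves in the opposite direction. \citet{kuwahara} points out that it can matter whether two segments may have the same distribution, and we treat both conventions.

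Weighing a one-time gain against the loss of future rents is the standard trigger-strategy calculation of repeated games. \citet{bq} and \citet{mps} study such long-run incentives in persuasion when the sender cannot commit. Early versions of the former paper also use a payoff-irrelevant lottery to regulate when the sender may lie.

\section{Persuasion Platforms}
\label{sec:oneshot}

\subsection{The Model}

A user has one of the types $0<\theta_1<\dots<\theta_n$, drawn from a prior $x^*$. Independently, the product is good with probability $\mu\in(0,1)$ and bad otherwise. A purchase gives the sender $1$. It gives a user of type $\theta_j$ utility $\theta_j$ if the product is good and $-1$ if it is bad. Without a purchase, both get $0$.

The sender recommends every good product, and commits to recommending a bad one with some probability $p$. A user of type $\theta_j$ \emph{follows} the recommendation if $p\le\tau_j:=\frac{\mu}{1-\mu}\theta_j$, and otherwise never buys. Like AMT, we treat these thresholds as probabilities.\footnote{If some thresholds exceed $1$, cap them at $1$ and treat the capped types as a single type in Lemma~\ref{lem:segment}. The argument is otherwise unchanged.} Against a distribution $x$ of types, the sender's utility and the platform's utility (which is the users' average utility) are
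\[
U_S(p;x)=\sum_{j:\,\tau_j\ge p}x_j\bigl(\mu+(1-\mu)p\bigr),\qquad
U_P(p;x)=\sum_{j:\,\tau_j\ge p}x_j\bigl(\mu\theta_j-(1-\mu)p\bigr).
\]
The \emph{greedy} choice $p^*(x)$ is the smallest maximizer of $U_S(\cdot\,;x)$. We write $U_S(p^*;x)$ for the maximum.

The platform sees the type and sends the sender a signal from a finite set $S$. This yields a \emph{segmentation} $\sigma$, consisting of signal probabilities $\alpha^s>0$ and posteriors $x^s$ with $\sum_s\alpha^sx^s=x^*$. Every segmentation can be obtained in this way. A sender strategy is a map $p:S\to[0,1]$, and $U_S(\sigma,p)$ and $U_P(\sigma,p)$ denote the expected utilities. Adding the two formulas above, the terms $(1-\mu)p$ cancel, and we get
\begin{equation}\label{eq:sum}
U_S(\sigma,p)+U_P(\sigma,p)\le W:=\mu\sum_{j=1}^n x^*_j(1+\theta_j),
\end{equation}
with equality if and only if all users follow.

\subsection{Market Segmentation}

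Let $v_k=\mu+(1-\mu)\tau_k$, so that $\mu<v_1<\dots<v_n$. For $y\in\mathbb{R}^n_{\ge0}$, put
\[
F_k(y)=\sum_{j\ge k}y_j,\qquad R(y)=\max_k\, v_kF_k(y).
\]
Raising $p$ to the next threshold loses no user, so $U_S(p^*;x)=R(x)$. This is the revenue of a monopolist facing valuations $v_1,\dots,v_n$ distributed according to $x$. Write $R^*=R(x^*)$, and note that $R^*\ge v_1>\mu$. Since $R$ is a maximum of linear functions, every segmentation satisfies
\begin{equation}\label{eq:convex}
U_S(\sigma,p^*)=\sum_s\alpha^sR(x^s)\ge R^*.
\end{equation}
The bounds \eqref{eq:sum} and \eqref{eq:convex} can be tight together.

\begin{lemma}[\citealp{bbm}]\label{lem:segment}
There is a segmentation $\sigma_0$ of $x^*$ such that all users follow the greedy strategy and $U_S(\sigma_0,p^*)=R^*$.
\end{lemma}

\section{Reputation-based Persuasion Platforms}
\label{sec:repeated}

\subsection{The Model}

Now a new user and a new product are drawn independently in every period. A \emph{policy}, again denoted $\sigma$, is a segmentation together with a set $S_T\subseteq S$ of \emph{truthful} signals, of total probability $\alpha^T$. The set $S_T$ may be empty. If a bad product is sold after a truthful signal, the sender is expelled and receives a fixed utility $\bar u<R^*$ in each later period.

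The sender commits to one strategy $p$ for all periods. It maximizes $J(p)$, its expected total utility discounted by $\delta\in(0,1)$ and multiplied by $1-\delta$. The \emph{truthful strategy} $p_T$ is zero on $S_T$ and greedy elsewhere. It never leads to expulsion, so $J(p_T)$ equals
\begin{equation}\label{eq:V}
V(\sigma):=U_S(\sigma,p_T)=\alpha^T\mu+\sum_{s\notin S_T}\alpha^sR(x^s).
\end{equation}

\begin{definition}
A policy $\sigma$ is \emph{incentive-compatible} if $p_T$ maximizes $J$. It is \emph{optimal} if it is incentive-compatible and maximizes $U_P(\sigma,p_T)$ among such policies. It is \emph{Pareto-efficient} if no policy, incentive-compatible or not, raises one of $U_S(\sigma,p_T)$ and $U_P(\sigma,p_T)$ without lowering the other.
\end{definition}

Let $\sigma_F$ be the segmentation conditioned on the signal lying outside $S_T$, and let $x^F$ be its mean posterior. Statements about $\sigma_F$ are vacuous when $\alpha^T=1$.\footnote{AMT use signals and posteriors interchangeably. Appendix~\ref{app:posteriors} shows that their theorem also follows if distinct signals are required to have distinct posteriors.}

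\subsection{Optimal Platform Policy Characterization}

Define
\[
c=\bar u+\frac{1-\delta}{\delta},\qquad
V^*=\min\bigl\{R^*,\max\{\mu,c\}\bigr\},\qquad
\alpha^*=\frac{R^*-V^*}{R^*-\mu}\in[0,1].
\]
Let $\sigma^*$ be the following policy. With probability $\alpha^*$, independently of the user's type, the platform sends a single truthful signal. Otherwise it sends a signal according to $\sigma_0$ and makes no demand.

\begin{theorem}\label{thm:main}
The policy $\sigma^*$ is optimal and Pareto-efficient, and it satisfies
\[
U_S(\sigma^*_F,p^*)=U_S(p^*;x^F).
\]
It gives the sender $V^*$ and the platform $W-V^*$.
\end{theorem}

Theorem~3 of AMT is the assertion that a policy with the properties in the first sentence exists. The formula for $V^*$ also describes all the other optimal policies.

\begin{corollary}\label{cor:all}
A policy $\sigma$ is optimal if and only if it is incentive-compatible, all users follow $p_T$, and $V(\sigma)=V^*$. In particular, every optimal policy is Pareto-efficient.
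\end{corollary}

\subsection{Proof of Theorem~\ref{thm:main}}

A forbidden sale gains the sender $1-\delta$ today and loses it $\delta(V(\sigma)-\bar u)$ afterwards. The loss covers the gain exactly when $V(\sigma)\ge c$, and this is the only incentive constraint.

\begin{lemma}\label{lem:ic}
A policy $\sigma$ is incentive-compatible if and only if $\alpha^T=0$ or $V(\sigma)\ge c$.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Let $\sigma$ be any incentive-compatible policy. If $\alpha^T=0$, then $V(\sigma)\ge R^*$ by \eqref{eq:convex}. If $\alpha^T>0$, then $V(\sigma)\ge c$ by Lemma~\ref{lem:ic}, and $V(\sigma)\ge\mu$ by \eqref{eq:V}, because $R(x^s)\ge v_1>\mu$. In both cases $V(\sigma)\ge V^*$, so \eqref{eq:sum} gives
\begin{equation}\label{eq:chain}
U_P(\sigma,p_T)\le W-V(\sigma)\le W-V^*.
\end{equation}

Now consider $\sigma^*$. By Lemma~\ref{lem:segment}, all users follow $p_T$, and
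\[
V(\sigma^*)=\alpha^*\mu+(1-\alpha^*)R^*=V^*.
\]
Thus $\sigma^*$ attains the bound \eqref{eq:sum}, so it is Pareto-efficient and gives the platform $W-V^*$. If $\alpha^*>0$, then $V^*<R^*$, and therefore $V^*=\max\{\mu,c\}\ge c$. Hence $\sigma^*$ is incentive-compatible by Lemma~\ref{lem:ic}, and optimal by \eqref{eq:chain}. Finally, $\sigma^*_F=\sigma_0$ and $x^F=x^*$, so $U_S(\sigma^*_F,p^*)=R^*=U_S(p^*;x^F)$.
\end{proof}

Corollary~\ref{cor:all} follows, since an incentive-compatible policy is optimal exactly when both inequalities in \eqref{eq:chain} are equalities.

\subsection{A Numerical Example: Two User Types}

AMT use exhaustive search to study the case $\mu=0.5$, $\theta_1=0.1$, $\theta_2=0.7$ and $\bar u=0.1$. Here $v_1=0.55$, $v_2=0.85$ and $c=1/\delta-0.9$. We have $R^*=0.595$ for the prior $(0.3,0.7)$, and $R^*=0.55$ for the priors $(0.5,0.5)$ and $(0.7,0.3)$.

\paragraph{The sender's utility} By Theorem~\ref{thm:main}, the sender gets $R^*$ when $\delta\le1/(R^*+0.9)$, gets $0.5$ when $\delta\ge5/7$, and gets $1/\delta-0.9$ in between.

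\paragraph{The truthful posterior} In the simulations of AMT, the posterior $x^T$ at the truthful signal tilts toward type $\theta_1$ as $\delta$ falls. Optimality does not force this tilt, because $\sigma^*$ has $x^T=x^*$ whenever it uses a truthful signal.

In fact, $x^T$ can be entirely undetermined. Take $x^*=(0.5,0.5)$ and $\delta=25/36$, so that $V^*=c=0.54$. Choose any distribution $x^T$, send it as a truthful signal with probability $1/5$, and otherwise send $x^F=(5x^*-x^T)/4$. Then $3/8\le x^F_2\le5/8$, so $v_2x^F_2<v_1$. The greedy choice at $x^F$ is therefore $\tau_1$, all users follow, and the sender gets $\frac15(0.5)+\frac45(0.55)=0.54$. By Lemma~\ref{lem:ic} and Corollary~\ref{cor:all}, each of these policies is optimal.

\section{Discussion}
\label{sec:discussion}

The discount factor and the punishment affect the solution only through $c$. When $c\le\mu$, the platform can demand truthfulness on every signal. When $c\ge R^*$, reputation adds nothing to the one-shot solution. In between, the probability $\alpha^*$ of a truthful signal is affine in $c$.

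When $c>R^*$, Lemma~\ref{lem:ic} and Corollary~\ref{cor:all} show that no optimal policy uses a truthful signal. The theorem of AMT then reduces to Lemma~\ref{lem:segment}, so any proof of it must contain or cite that lemma. What repetition adds is only the threshold of Lemma~\ref{lem:ic}. That threshold rests on all forbidden sales being equally profitable and equally likely to be detected. If either depended on the user's type, the choice of whom to protect could matter, and it would be interesting to solve that model.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:segment}}

\begin{proof}
Let $K\subseteq\{1,\dots,n\}$ be nonempty, and let $\ell=\min K$. If $y\ge0$ vanishes outside $K$, then $R(y)=\max_{k\in K}v_kF_k(y)$. Indeed, for $k\notin K$, either $F_k(y)=0$, or moving $k$ up to the next element of $K$ raises $v_k$ without changing $F_k(y)$.

Let $e^K$ be the distribution with support $K$ defined by $F_k(e^K)=v_\ell/v_k$ for $k\in K$. It exists because these ratios are positive, start at $1$ and strictly decrease. Then $R(e^K)=v_\ell$. The sender obtains this value at $p=\tau_\ell$ and obtains less at any smaller $p$. So $p^*(e^K)=\tau_\ell$, and all users in $e^K$ follow.

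Given $y\ge0$ with support $K$, put $\beta=\min_{k\in K}y_k/e^K_k>0$ and $z=y-\beta e^K$. Then $z\ge0$ has strictly smaller support than $y$, and
\[
R(y)=\max_{k\in K}\bigl(\beta v_\ell+v_kF_k(z)\bigr)=\beta R(e^K)+R(z).
\]
Start from $y=x^*$, and repeat this step on the remainder until it is zero. After at most $n$ steps we obtain
\[
x^*=\sum_i\beta_ie^{K_i},\qquad R^*=\sum_i\beta_iR(e^{K_i}).
\]
Summing the coordinates of the first equation gives $\sum_i\beta_i=1$. Let $\sigma_0$ have posterior $e^{K_i}$ with probability $\beta_i$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:ic}}

\begin{proof}
Write $V=V(\sigma)$. Fix a strategy $p$, and let $q$ be its per-period probability of selling a bad product after a truthful signal. Sales of good products after truthful signals have probability at most $\alpha^T\mu$, and after any other signal the greedy choice is best. By \eqref{eq:V},
\[
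U_S(\sigma,p)\le V+q.
\]
Equality holds for the strategy $\hat p$ that is $\tau_1$ on $S_T$ and greedy elsewhere, because all users follow $\tau_1$. For this strategy, $q=\alpha^T(1-\mu)\tau_1$.

By stationarity, $J(p)=(1-\delta)U_S(\sigma,p)+\delta\bigl(q\bar u+(1-q)J(p)\bigr)$. Rearranging,
\[
(1-\delta+\delta q)\bigl(J(p)-V\bigr)
=(1-\delta)\bigl(U_S(\sigma,p)-V\bigr)-\delta q(V-\bar u)
\le\delta q\,(c-V),
\]
with equality for $\hat p$. If $\alpha^T=0$ (so that $q=0$) or $V\ge c$, this gives $J(p)\le V$ for every $p$. Otherwise it gives $J(\hat p)>V$.
\end{proof}

\subsection{Distinct Posteriors}
\label{app:posteriors}

Suppose that only policies with pairwise distinct posteriors are admitted. If $\sigma^*$ is such a policy, there is nothing to prove. The sets $K_i$ strictly decrease, and only $K_1$ is the support of $x^*$. So two posteriors of $\sigma^*$ coincide only if $0<\alpha^*<1$ and $x^*=e^K$ for some $K$. Assume this, and let $\ell=\min K$.

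If $|K|\ge2$, let $d=e^{\{\ell\}}-x^*\ne0$. Use a truthful signal of probability $\alpha^*$ and one other signal, with posteriors
\[
x^T=x^*-\varepsilon(1-\alpha^*)d,\qquad x^F=x^*+\varepsilon\alpha^*d.
\]
For small $\varepsilon>0$ these are distinct distributions with support $K$, and they average to $x^*$. We have $F_\ell(x^F)=1$ and $F_k(x^F)\le F_k(x^*)$ for $k>\ell$. Hence $R(x^F)=v_\ell=R^*$ and $p^*(x^F)=\tau_\ell$. All users follow and the sender gets $V^*$, so the proof of Theorem~\ref{thm:main} applies to this policy.

If $|K|=1$, only two policies are admitted: the single signal is truthful or it is not. Both attain \eqref{eq:sum}, both satisfy $U_S(\sigma_F,p^*)=U_S(p^*;x^F)$ (vacuously in the first case), and the second is incentive-compatible. So one of them is optimal and has the properties asserted in Theorem~3 of AMT.

\end{document}
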